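\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_{2,3}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\V}{\mathbb{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\ad}{ad}

\title{An explicit unextendable intrinsic Lipschitz curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract}
Antonelli and Merlo proved that, in every horizontal direction of the free Carnot group of rank 2 and step 3, some intrinsic Lipschitz graph of positive length meets all intrinsic Lipschitz graphs over open sets in sets of length zero. We give a short, self-contained proof. The example is defined by one formula, the integral of the squared distance from a nowhere dense compact set. The obstruction is read off one coordinate of the group law, without differentiating any curve. The same argument applies to the Engel group.

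\paragraph*{Keywords}
Intrinsic Lipschitz graphs, extension of Lipschitz maps, free Carnot groups, Engel group.

\paragraph*{MSC (2020)} 53C17, 22E25, 28A75, 26A16.

\section{Introduction}

By McShane's theorem, any piece of a Lipschitz graph in Euclidean space lies in an entire Lipschitz graph. In Carnot groups the corresponding objects are the intrinsically Lipschitz graphs of Franchi, Serapioni and Serra Cassano \cite{FSSC06,FS16}, and whether they extend depends on the splitting of the group. They do when the target subgroup is horizontal, see \cite[Theorem 4.25]{FSSC11} and \cite[Theorem 1.5]{Vit}. In the Heisenberg groups they also extend when the domain subgroup is horizontal, see \cite[Theorem 1.2]{DF}. Antonelli and Merlo \cite{AM} discovered that in step 3 extension can fail for curves, even after discarding most of the domain. The purpose of this note is to simplify the proof of their theorem.

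Let $\F$ be the free Carnot group of rank 2 and step 3. Its Lie algebra is $V_1\oplus V_2\oplus V_3$, with layers of dimensions $2,1,2$. Fix an inner product for which the layers are orthogonal, and any left-invariant homogeneous distance $d$. Let $\mathcal H^1$ be the one-dimensional Hausdorff measure of $d$. A nonzero vector $e\in V_1$ determines the complementary subgroups $\N(e):=\exp(\R e)$ and $\V(e):=\exp(e^\perp)$. The graph of $\varphi:B\subseteq\N(e)\to\V(e)$ is the set $\graph(\varphi):=\{a\cdot\varphi(a):a\in B\}$.

\begin{theorem}[{\cite[Theorem 1.1]{AM}}]\label{thm:main}
For every nonzero $e\in V_1$ there are a compact set $K\subseteq\N(e)$ and an intrinsically Lipschitz map $\varphi:K\to\V(e)$ with the following properties.
\begin{itemize}
\item[(i)] $\mathcal H^1(\graph(\varphi))>0$.
\item[(ii)] If $\Omega\subseteq\N(e)$ is open and $\widetilde\varphi:\Omega\to\V(e)$ is intrinsically Lipschitz, then
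\[
\mathcal H^1(\graph(\varphi)\cap\graph(\widetilde\varphi))=0.
\]
\end{itemize}
In particular, $\varphi$ has no intrinsically Lipschitz extension $\N(e)\to\V(e)$.
\end{theorem}

The proof below gives slightly more. Any nowhere dense compact set of positive measure can serve as $K$, and the intrinsic Lipschitz constant of $\varphi$ can be made arbitrarily small. For the Engel group, see Remark \ref{rem:Engel}.

Let us describe the argument. In coordinates adapted to $e$, if the second coordinate of a Lipschitz curve defined on an interval is nondecreasing, then so is the fourth (Proposition \ref{prop:monotone}). On the other hand,
\[
\gamma(t)=\Big(0,\ t,\ 0,\ -\int_0^t\dist(u,K)^2\,du,\ 0\Big),\qquad t\in K,
\]
parametrizes an intrinsically Lipschitz graph whose fourth coordinate strictly decreases (Proposition \ref{prop:example}). Hence a graph over an interval cannot meet it twice.

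The idea of using a curve $(0,t,0,\gamma_4(t),0)$ with $\gamma_4$ strictly decreasing is taken from \cite{AM}. The monotonicity of the fourth coordinate is also known. Speight \cite{Sp} used it to disprove Lusin approximation by $C^1$ horizontal curves in the Engel group, by means of a curve whose fourth coordinate decreases on a large set with empty interior. For horizontal curves in $\F$ it appears in the work of Speight and Zimmerman \cite[Lemma 3.5]{SZ}, where it is deduced from the equation $\eta_4'=\frac12\eta_1^2\eta_2'$. Here we obtain it from finite increments, so that we need not know that Lipschitz curves are horizontal. Finally, integrating a function that vanishes exactly on a Cantor set is a classical device of real analysis. Our contribution is the observation that, with the squared distance as integrand, this device produces the whole example at once.

Compared with \cite{AM}, which contains the only earlier proof of Theorem \ref{thm:main} known to us, there are three savings. First, the integral replaces an inductive construction of approximating curves, a passage to the limit, and the verification that strict monotonicity survives it. Second, a telescoping sum replaces Pansu differentiability, the approximation of controls through Gr\"onwall's lemma, and the description of a semigroup of $\F$ due to Bellettini and Le Donne \cite[Proposition 5.7]{BLD}. Third, the basis is chosen after $e$, so the example does not have to be transported by automorphisms.

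\section{Preliminaries}\label{sec:prelim}

We use only basic facts on Carnot groups, for which see \cite{LD}. Given a nonzero $e\in V_1$, put $X_2:=e/|e|$, let $X_1\in V_1$ be a unit vector orthogonal to $e$, and set
\[
X_3:=[X_2,X_1],\qquad X_4:=[X_3,X_1],\qquad X_5:=[X_3,X_2].
\]
Then $X_3$ spans $V_2$, and $X_4,X_5$ form a basis of the central layer $V_3$. We identify $\F$ with $\R^5$ through exponential coordinates of the second kind,
\[
x=(x_1,\dots,x_5)=\exp(x_5X_5)\exp(x_4X_4)\exp(x_3X_3)\exp(x_2X_2)\exp(x_1X_1).
\]
Only two components of the product are needed:
\begin{equation}\label{eq:law}
(x\cdot y)_2=x_2+y_2,\qquad (x\cdot y)_4=x_4+y_4-x_1y_3+\tfrac12x_1^2y_2 .
\end{equation}
These are part of \cite[Equation (5.1)]{BLD}. To check them, work modulo $X_5$, so that $X_2,X_3,X_4$ span an abelian ideal. With $P:=\sum_{i=2}^4x_iX_i$ and $Q:=\sum_{i=2}^4y_iX_i$ we have
\[
x\cdot y=\exp(P)\exp(x_1X_1)\exp(Q)\exp(y_1X_1)=\exp\big(P+\mathrm e^{x_1\ad X_1}Q\big)\exp\big((x_1+y_1)X_1\big).
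\]
Since $\ad X_1$ sends $X_2,X_3,X_4$ to $-X_3,-X_4,0$, this gives \eqref{eq:law}.

Write $\|x\|:=d(0,x)$, so that $d(x,y)=\|x^{-1}y\|$. The coordinates are bounded on the unit ball of $d$, and they are homogeneous of degrees $1,1,2,3,3$ under dilations. Thus, for some constant $C$,
\begin{equation}\label{eq:norm}
|x_1|,|x_2|\le C\|x\|,\qquad |x_3|\le C\|x\|^2,\qquad |x_4|\le C\|x\|^3 .
\end{equation}

By \eqref{eq:law}, the map $x\mapsto x_2$ is a homomorphism. Its differential has kernel $\mathrm{span}\{X_1,X_3,X_4,X_5\}=e^\perp$, so $\V(e)=\{x_2=0\}$. Hence each $w\in\F$ factors uniquely as $w=w_\N\cdot w_\V$, with $w_\N=\exp(w_2X_2)\in\N(e)$ and $w_\V\in\V(e)$.

From now on we identify $t\in\R$ with $\exp(tX_2)\in\N(e)$. The \emph{graph map} of $\varphi:B\subseteq\R\to\V(e)$ is $\Phi(t):=\exp(tX_2)\cdot\varphi(t)$. Its second coordinate is $\Phi_2(t)=t$. The following is the standard definition, see \cite{FS16}.

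\begin{definition}[Intrinsically Lipschitz map]\label{def:iLip}
A map $\varphi:B\subseteq\R\to\V(e)$ is \emph{intrinsically Lipschitz}, with constant $L\ge0$, if $\|w_\V\|\le L\|w_\N\|$ whenever $w=\Phi(s)^{-1}\Phi(t)$ with $s,t\in B$.
\end{definition}

The next lemma is well known, cf.\ \cite[Proposition 3.7]{FS16}.

\begin{lemma}\label{lem:graphmap}
A map $\varphi:B\subseteq\R\to\V(e)$ is intrinsically Lipschitz if and only if its graph map is Lipschitz.
\end{lemma}

\begin{proof}
For $w=\Phi(s)^{-1}\Phi(t)$ we have $w_2=t-s$, so $\|w_\N\|=|t-s|\,\|\exp X_2\|$. By the triangle inequality, $\|w_\V\|$ and $\|w\|=d(\Phi(s),\Phi(t))$ differ by at most $\|w_\N\|$.
\end{proof}

\begin{remark}[Formulation with cones]
In \cite[Definition 3.1]{AM} the notion is phrased through the cones $\{w:\dist(w,\N(e))\le\sigma\|w\|\}$. As usual, we understand such a cone to meet $\V(e)$ only at $0$. By compactness and homogeneity it then satisfies $\|w\|\le c|w_2|$ for some $c$, and so the graph map is Lipschitz. This is also the property on which the proof in \cite{AM} relies. Conversely, Definition \ref{def:iLip} and \eqref{eq:norm} give
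\[
\dist(w,\N(e))\le\|w_\V\|\le CL\,\|\exp X_2\|\,\|w\|.
\]
Since $L$ is arbitrarily small in our example, the example can be made to satisfy the cone condition with any prescribed $\sigma>0$.
\end{remark}

\section{Construction of a graph that monotone curves meet at most once}

We begin with the constraint on curves defined on a whole interval.

\begin{proposition}\label{prop:monotone}
If $\eta:[a,b]\to\F$ is Lipschitz and $\eta_2$ is nondecreasing, then $\eta_4(a)\le\eta_4(b)$.
\end{proposition}

\begin{proof}
For $a\le s<t\le b$ put $y:=\eta(s)^{-1}\eta(t)$. Then $y_2\ge0$ and $\|y\|\le\mathrm{Lip}(\eta)(t-s)$. Since $\eta_1$ is bounded and $t-s\le b-a$, formulas \eqref{eq:law} and \eqref{eq:norm} give
\begin{equation}\label{eq:increment}
\eta_4(t)-\eta_4(s)=\tfrac12\eta_1(s)^2y_2-\eta_1(s)y_3+y_4\ \ge\ -|\eta_1(s)||y_3|-|y_4|\ \ge\ -M(t-s)^2,
\end{equation}
with $M$ independent of $s$ and $t$. Summing over a partition of $[a,b]$ into $n$ equal intervals, we obtain $\eta_4(b)-\eta_4(a)\ge-M(b-a)^2/n$. Now let $n\to\infty$.
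\end{proof}

Over a nowhere dense set, the opposite behaviour is possible.

\begin{proposition}\label{prop:example}
Let $K\subseteq\R$ be a nonempty compact set with empty interior, let $\varepsilon>0$, and define
\[
f(t):=-\varepsilon^3\int_0^t\dist(u,K)^2\,du,\qquad \varphi(t):=\exp(f(t)X_4),\qquad t\in K,
\]
where $\dist$ is the Euclidean distance on $\R$. Then $f$ is strictly decreasing, and $\varphi:K\to\V(e)$ is intrinsically Lipschitz with constant $L=\varepsilon\|\exp X_4\|/\|\exp X_2\|$. Its graph map is $\gamma(t)=(0,t,0,f(t),0)$.
\end{proposition}

\begin{proof}
Let $s<t$ be points of $K$. On $[s,t]$ the continuous function $\dist(\cdot,K)$ is at most $t-s$. It does not vanish identically there, because $K$ is closed and has empty interior. Therefore
\[
0<f(s)-f(t)\le\varepsilon^3(t-s)^3 .
\]
Since $X_4$ is central, $\gamma$ has the stated coordinates, and for all $s,t\in K$
\[
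w:=\gamma(s)^{-1}\gamma(t)=\exp\big((t-s)X_2\big)\cdot\exp\big((f(t)-f(s))X_4\big).
\]
The two factors are $w_\N$ and $w_\V$. By homogeneity,
\[
\|w_\V\|=|f(t)-f(s)|^{1/3}\,\|\exp X_4\|\le\varepsilon|t-s|\,\|\exp X_4\|=L\|w_\N\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K\subseteq\R$ be any compact set with empty interior and positive Lebesgue measure. For instance, remove from $[0,1]$ an open set of measure less than $1$ that contains the rationals. Take $f$, $\varphi$ and $\gamma$ from Proposition \ref{prop:example}.

By \eqref{eq:law} and \eqref{eq:norm}, the map $x\mapsto x_2$ is Lipschitz from $(\F,d)$ to $\R$. It sends $\graph(\varphi)$ onto $K$, which proves (i).

Let $\widetilde\varphi:\Omega\to\V(e)$ be as in (ii), and let $\eta$ be its graph map. It is Lipschitz by Lemma \ref{lem:graphmap}. Since $\eta_2(t)=t$ and $\gamma_2(t)=t$, every common point of the two graphs has the form $\eta(t)=\gamma(t)$ with $t\in K\cap\Omega$. If two such parameters $s<t$ belonged to the same connected component of $\Omega$, then Proposition \ref{prop:monotone} on $[s,t]$ would give
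\[
f(s)=\eta_4(s)\le\eta_4(t)=f(t),
\]
whereas $f$ is strictly decreasing. So the graphs share at most one point over each component of $\Omega$. Their intersection is therefore at most countable, which proves (ii). The last assertion follows from (i) and from (ii) with $\Omega=\N(e)$.
\end{proof}

\begin{remark}[Other curves]
The same argument shows that a Lipschitz curve $\eta$ defined on an interval, with $\eta_2$ nondecreasing, meets $\graph(\varphi)$ in at most one point. Indeed, if $\eta(a)=\gamma(s)$ and $\eta(b)=\gamma(t)$ with $s<t$, then $a<b$, and Proposition \ref{prop:monotone} gives the same contradiction. This covers the full $C(e,\sigma)$-curves of \cite[Proposition 3.3 and Theorem 3.5]{AM}. It is even enough that $\eta$ be $\alpha$-H\"older with respect to $d$ for some $\alpha>1/2$. The last term of \eqref{eq:increment} then becomes $-M(t-s)^{2\alpha}$, and the total error $M(b-a)^{2\alpha}n^{1-2\alpha}$ still tends to $0$.
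\end{remark}

\begin{remark}[The Engel group]\label{rem:Engel}
The Engel algebra has a basis $X_1,\dots,X_4$ whose only nonzero brackets are $[X_2,X_1]=X_3$ and $[X_3,X_1]=X_4$. It is the quotient in which we computed \eqref{eq:law}, and the fifth coordinate played no role afterwards. Hence the proof applies word for word to the Engel group with $e=X_2$, which recovers \cite[Remark 3.1]{AM}.
\end{remark}

\end{document}
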